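\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of optimal decay for the generalized Oldroyd-B model
with only stress tensor diffusion in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We give a short proof of the optimal decay rates of Luo, Luo and Yin for the planar
Oldroyd-B model whose only dissipation is $(-\Delta)^\beta\tau$. One argument covers all
$\frac12\le\beta\le1$ and all derivatives up to the highest, with no smallness in
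$\dot B^{-1}_{2,\infty}$. It uses one energy functional and one Fourier splitting, and the
rate is never iterated. For the matching lower bound we find the necessary and sufficient
condition, which is that the limiting mean of the stress be nonzero. This holds under the
smallness relative to the initial mean that the original proof uses. An explicit example
shows that a nonzero initial mean alone, the hypothesis originally stated, is not enough.
\end{abstract}

\tableofcontents

\section{Introduction}
The Oldroyd-B model \cite{Oldroyd} couples the velocity $u$ and the pressure $P$ of a
viscoelastic fluid to a symmetric stress tensor $\tau$. With fractional stress diffusion,
and with neither viscosity nor damping, it reads
\begin{align}\label{OB}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u+\nabla P=\dv\tau,\qquad \dv u=0,\\[1ex]
\partial_t\tau+u\cdot\nabla\tau+Q(\nabla u,\tau)+(-\Delta)^\beta\tau=D(u),\\[1ex]
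(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{array}\right.
\end{align}
Here $x\in\mathbb R^2$, the matrices $D(u)$ and $\Omega$ are the symmetric and
skew-symmetric parts of $\nabla u$, and
$$Q(\nabla u,\tau)=\tau\Omega-\Omega\tau+b\,(D(u)\tau+\tau D(u)),\qquad b\in[-1,1].$$
We write $U=(u,\tau)$, $U_0=(u_0,\tau_0)$ and $\Lambda=(-\Delta)^{1/2}$. The norm and the
inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

\subsection{The Oldroyd-B model}
For $\beta=1$ and a damped stress, small global solutions were constructed by Elgindi and
Rousset \cite{ER}. Constantin, Wu, Zhao and Zhu \cite{CWZZ} removed the damping and allowed
$\frac12\le\beta\le1$. Wang, Wu, Xu and Zhong \cite{WWXZ} obtained sharp decay of low order
norms by spectral analysis. Their data are also small in $L^1$, and in the plane they need
$\beta<1$.

Luo, Luo and Yin \cite{LLY} reached $\beta=1$ and the highest derivative, for data of any
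size in $\dot B^{-1}_{2,\infty}$. For $\beta=1$ they first show that the energy decays
logarithmically. They improve this to $t^{-1/2}$, $t^{-5/8}$ and $t^{-1}$, propagating two
negative Besov norms on the way, and then treat the highest derivative by a time-weighted
functional. The case $\beta<1$ requires other functionals, and the lower bound requires
further energy estimates for the difference from the linear solution.

Liang, Luo and Yin \cite{LiLY} lowered the regularity for $\beta<1$, again by iterating
the rate and then using a time-weighted functional. Weak solutions are studied in
\cite{DLY,LL}. For $\beta=1$, decay in critical Besov spaces is proved in
\cite{Crit,CFLW} by Littlewood--Paley analysis. We stay in the setting of \cite{LLY} and do
not address these rougher classes of data.

\subsection{Main results}
We reverse the order of \cite{LLY} and begin with the highest derivative. For small
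solutions $\|\Lambda^sU\|^2$ is equivalent to a Lyapunov functional, and no decay is needed
to prove this. Fourier splitting then controls every $\|\Lambda^\sigma U\|$ by one
quantity, the root mean square $\mu(t)$ of $\hat U$ over a shrinking ball. We insert two
bounds for $\mu$: the one given by the small size $\varepsilon$ of the solution, and its
unknown supremum $M$. Together they give
$$\int\|U\|\|\nabla U\|\,dt\le C\int_0^\infty\min\{\varepsilon^2t^{-1/2},M^2t^{-3/2}\}\,dt
=4C\varepsilon M.$$
By Duhamel's formula this integral controls the growth of $\mu$. The bound is linear in
$M$ with a small coefficient, so the estimate closes at once, however large the low
frequencies are.

The ingredients have the following origins. Fourier splitting is due to Schonbek
\cite{Schonbek}; see also Wiegner \cite{Wiegner}. Our cross term is a compensating function
in the sense of \cite{SK,BZ}. Its symbol joins the high frequency weight of \cite{CWZZ} to
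the low frequency weight of \cite{LLY}. Closing a high order estimate by interpolation with
a small low order norm is an idea of Guo and Wang \cite{GW}. Xin and Xu \cite{XX} used
Lyapunov inequalities to avoid low frequency smallness for compressible fluids. The linear
lower bound in \eqref{S} is observed in \cite{LLY}. Our contribution is the arrangement
just described, together with Theorem \ref{th3}.

The only result we quote is the existence theorem that \cite{LLY} also starts from. It
contains no decay rate.

\begin{theo}[\cite{CWZZ}]\label{th1}
Let $\frac12\le\beta\le1$ and $s>2$. There is $\delta>0$ with the following property. If
$\dv u_0=0$, $\tau_0$ is symmetric and $\varepsilon:=\|U_0\|_{H^s}\le\delta$, then
\eqref{OB} has a unique global solution $U\in C([0,\infty);H^s)$, and
\begin{align}\label{global}
\sup_{t\ge0}\|U(t)\|_{H^s}^2
+\int_0^\infty\big(\|\nabla u\|_{H^{s-\beta}}^2+\|\Lambda^\beta\tau\|_{H^s}^2\big)\,dt
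\le C\varepsilon^2.
\end{align}
\end{theo}

Throughout, $\delta$ is a sufficiently small constant, and $\delta$, $C$, $C_*$ depend only
on $s$ and $\beta$. Whenever the mean of $U_0$ appears we assume, as the proof in
\cite{LLY} does, that $\hat U_0$ is continuous at the origin, and we set
$\int U_0\,dx=\hat U_0(0)$. This covers $U_0\in L^1$. The next theorem corresponds to
Theorems 1.2 and 1.3 of \cite{LLY} together.

\begin{theo}\label{th2}
Let $U$ be as in Theorem \ref{th1}, with $U_0\in\dot B^{-1}_{2,\infty}$, and put
$A=\varepsilon+\|U_0\|_{\dot B^{-1}_{2,\infty}}$. Then
\begin{align}\label{upper}
\|\Lambda^\sigma U(t)\|\le CA\,(1+t)^{-\frac{1+\sigma}{2\beta}},
\qquad t\ge0,\quad 0\le\sigma\le s.
\end{align}
If moreover $c_0:=|\int U_0\,dx|>C_*\varepsilon A$, there is $c>0$, depending on the data,
such that
\begin{align}\label{lower}
\|\Lambda^\sigma U(t)\|\ge c\,(1+t)^{-\frac{1+\sigma}{2\beta}},
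\qquad t\ge0,\quad 0\le\sigma\le s.
\end{align}
\end{theo}

The mean of $\tau$ is not conserved, and it is the limit of this mean that decides whether
\eqref{lower} holds.

\begin{theo}\label{th3}
Let $U$ be as in Theorem \ref{th1}, with $U_0\in\dot B^{-1}_{2,\infty}$ and $\hat U_0$
continuous at the origin. Put
$$m_\infty=\int\tau_0\,dx-\int_0^\infty\!\!\int Q(\nabla u,\tau)\,dx\,dt.$$
\begin{itemize}
\item[(i)] If $m_\infty\ne0$, then \eqref{lower} holds.
\item[(ii)] If $m_\infty=0$, then
$\|\Lambda^\sigma U(t)\|=o\big(t^{-\frac{1+\sigma}{2\beta}}\big)$ as $t\to\infty$, for
$0\le\sigma\le s$.
\item[(iii)] For every $b\neq0$ there are Schwartz data, arbitrarily small in $H^s$, with
$c_0>0$ and $m_\infty=0$.
\end{itemize}
\end{theo}

\begin{rema}
Estimate \eqref{upper} contains both upper bounds of \cite{LLY}, under the same hypotheses.
Our lower bound differs from the one stated there, which assumes only $c_0>0$ and
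$U_0\in H^{s+\beta}$. By (ii) and (iii), that statement is false if $\delta$ is independent
of the data. The proof in \cite{LLY} in fact takes $\delta$ small in terms of $c_0$, at the
point where the nonlinear remainder is compared with the linear solution. The condition
$c_0>C_*\varepsilon A$ makes this requirement explicit, and we need no extra regularity.
It holds for all small multiples of a fixed datum with nonzero mean.
\end{rema}

\begin{rema}
Like the constant constructed in \cite{LLY}, $c$ depends on the modulus of continuity of
$\hat U_0$ at the origin. It cannot depend on $c_0$ alone, since the data
$\ell^{-2}U_0(x/\ell)$ have a fixed mean and tend to zero in $H^s$ as $\ell\to\infty$.
\end{rema}

Section 2 contains two elementary lemmas. Theorem \ref{th2} is proved in Section 3, and
Theorem \ref{th3} in Section 4.

\section{Preliminaries}
Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\|f\|_W=\|\hat f\|_{L^1}$. Let $\Pi_r$ be
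the sharp Fourier cut-off to $\{|\xi|\le r\}$. We use the norm
$$\|f\|_{\dot B^{-1}_{2,\infty}}=\sup_{r>0}r^{-1}\|\Pi_rf\|,$$
which is equivalent to the dyadic one by summation of a geometric series. Plancherel's
theorem gives $r^{-1}\|\Pi_rf\|\le\|\hat f\|_{L^\infty(|\xi|\le r)}$. For $L>0$, let
$\Lambda_L$ be the multiplier with symbol $\min\{|\xi|,L\}$.

\begin{lemm}\label{lem1}
Let $s>2$, $0\le a\le s$, $\lambda>0$, $j\in\{0,1\}$, and let $u\in H^s$ be divergence
free. Then
\begin{align}
\|\Lambda^a(fg)\|&\le C\big(\|f\|_W\|\Lambda^ag\|+\|g\|_W\|\Lambda^af\|\big),\label{prod}\\
|\langle\Lambda_L^s(u\cdot\nabla u),\Lambda_L^su\rangle|
&\le C\|\Lambda u\|_W\|\Lambda^su\|^2,\label{comm}\\
\|\Lambda^jf\|_W&\le C\lambda^{j+1}\big(\|f\|+\lambda^{-s}\|\Lambda^sf\|\big).\label{wien}
\end{align}
\end{lemm}
\begin{proof}
Young's convolution inequality and $|\xi|^a\le C(|\xi-\eta|^a+|\eta|^a)$ give
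\eqref{prod}. In \eqref{comm}, subtract
$\langle u\cdot\nabla\Lambda_L^su,\Lambda_L^su\rangle=0$ and argue in the same way with
$$\big|\min\{|\xi|,L\}^s-\min\{|\eta|,L\}^s\big|\,|\eta|
\le\big||\xi|^s-|\eta|^s\big|\,|\eta|
\le C\big(|\xi-\eta|^s|\eta|+|\xi-\eta||\eta|^s\big).$$
For \eqref{wien}, apply the Cauchy--Schwarz inequality on $|\xi|\le\lambda$ and on
$|\xi|>\lambda$, using $s>j+1$.
\end{proof}

From now on $U$ is the solution of Theorem \ref{th1}, and $\varepsilon>0$. With the Leray
projection $\mathbb P$, the system becomes
\begin{align}\label{sys}
\partial_tu=\mathbb P\dv\tau+F,\qquad\partial_t\tau=-\Lambda^{2\beta}\tau+D(u)+G,
\end{align}
where $F=-\mathbb P(u\cdot\nabla u)$ and $G=-u\cdot\nabla\tau-Q(\nabla u,\tau)$. The
nonlinearity $N=(F,G)$ satisfies $|\hat N|\le C_1\|U\|\|\nabla U\|$ with an absolute
constant $C_1$. Put
$$J(T,t)=C_1\int_T^t\|U\|\|\nabla U\|\,dt'.$$

\begin{lemm}\label{lem2}
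For $0\le T\le t$ and almost every $\xi$,
$$e^{-|\xi|^{2\beta}(t-T)}|\hat U(T,\xi)|-J(T,t)\le|\hat U(t,\xi)|
\le|\hat U(T,\xi)|+J(T,t).$$
\end{lemm}
\begin{proof}
Let $S(t,\xi)$ be the Fourier symbol of the linear flow of \eqref{sys}. It acts on pairs
$V=(v,\theta)$ with $\xi\cdot v=0$ and $\theta$ symmetric. Along this flow the coupling
terms cancel, so $\frac12\partial_t|V|^2=-|\xi|^{2\beta}|\theta|^2$. Hence
\begin{align}\label{S}
e^{-|\xi|^{2\beta}t}|V|\le|S(t,\xi)V|\le|V|.
\end{align}
The lemma now follows from Duhamel's formula
\begin{align}\label{duh}
\hat U(t,\xi)=S(t-T,\xi)\hat U(T,\xi)+\int_T^tS(t-t',\xi)\hat N(t',\xi)\,dt'.
\end{align}
\end{proof}

\section{Optimal decay rate with $\frac12\le\beta\le1$}
The dissipation shared by $u$ and $\tau$ is measured by
$$Z=\|p(\Lambda)\Lambda^sU\|,\qquad p(r)=\min\{r^\beta,r^{1-\beta}\}.$$
The function $p$ is nondecreasing, $p(r)^2\le r$, and $p(r)=r^\beta$ for $r\le1$.
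Differential inequalities are understood in the sense of distributions in $t$.

\begin{prop}\label{prop1}
There is a continuous function $E(t)$ such that
\begin{align}\label{lyap}
\tfrac34\|\Lambda^sU\|^2\le E\le\tfrac54\|\Lambda^sU\|^2,\qquad E'+\tfrac1{16}Z^2\le0.
\end{align}
\end{prop}
\begin{proof}
\emph{Step 1: the nonlinear terms.} We claim that
\begin{align}\label{nonlin}
\|\Lambda^{s-\beta}N\|\le C\varepsilon Z,\qquad
\|\Lambda u\|_W\|\Lambda^su\|^2\le C\varepsilon Z^2.
\end{align}
By \eqref{prod},
$$\|\Lambda^{s-\beta}N\|\le C\big(\|U\|_W\|\Lambda^{s+1-\beta}U\|
+\|\Lambda U\|_W\|\Lambda^{s-\beta}U\|\big).$$
Let $0\le\sigma\le s+1-\beta$. Since $\beta\ge\frac12$, the function $r^{\sigma-s}/p(r)$ is
nonincreasing. Splitting the frequencies at $|\xi|=\lambda$ and using \eqref{global}, we get
$$\|\Lambda^\sigma U\|\le\lambda^\sigma\big(C\varepsilon+\lambda^{-s-\beta}Z\big),
\qquad0<\lambda\le1.$$
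If $Z\ge\varepsilon$, take $\lambda=1$. Then $\|\Lambda^\sigma U\|\le CZ$, while
$\|U\|_W+\|\Lambda U\|_W\le C\varepsilon$ by \eqref{wien} and \eqref{global}. This gives
\eqref{nonlin}. If $0<Z<\varepsilon$, define $\lambda$ by $Z=\varepsilon\lambda^{s+\beta}$.
Then $\|\Lambda^\sigma U\|\le C\varepsilon\lambda^\sigma$, and so
$\|\Lambda^jU\|_W\le C\varepsilon\lambda^{j+1}$ by \eqref{wien}. The left sides in
\eqref{nonlin} are therefore at most $C\varepsilon^2\lambda^{s+2-\beta}$ and
$C\varepsilon^3\lambda^{2s+2}$. As $\beta\le1$ and $\lambda\le1$, the claim follows. If
$Z=0$, then $U=0$.

\emph{Step 2: the energy.} Put $X=\|\Lambda^{s+\beta}\tau\|$ and
$Y=\|p(\Lambda)\Lambda^su\|$. Then $Z^2\le X^2+Y^2$, and $X,Y\in L^2(0,\infty)$ by
\eqref{global}. Pair \eqref{sys} with $\Lambda_L^{2s}U$, which is legitimate since
$U\in C^1([0,\infty);L^2)$. The coupling terms cancel, the term with $F$ is bounded by
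\eqref{comm}, and the term with $G$ is at most $\|\Lambda^{s-\beta}G\|X$. Using
\eqref{nonlin} and letting $L\to\infty$, we obtain
\begin{align}\label{en}
\frac d{dt}\|\Lambda^sU\|^2+2X^2\le C\varepsilon(X^2+Y^2).
\end{align}

\emph{Step 3: the cross term.} Let $K=p(\Lambda)^2\Lambda^{2s-2}$ and
$I=\langle K\dv\tau,u\rangle$, where pairings are read as integrals in $\xi$. From
$p^2\le|\xi|$ we get $|I|\le\frac12\|\Lambda^sU\|^2$. Since $\dv D(u)=\frac12\Delta u$,
\begin{align}\label{cross}
I'+\tfrac12Y^2&=\langle K\dv\tau,\mathbb P\dv\tau\rangle
-\langle K\Lambda^{2\beta}\dv\tau,u\rangle
+\langle K\dv\tau,F\rangle+\langle K\dv G,u\rangle\\
&\le X^2+XY+\|\Lambda^{s-\beta}N\|(X+Y).\notag
\end{align}
Here we used only $p|\xi|^s\le|\xi|^{s+\beta}$ and
$p^2|\xi|^{2s-1}\le|\xi|^{s-\beta}\cdot p|\xi|^s$. These bounds also make the integrands
integrable in $(t,\xi)$, which justifies the differentiation.

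Set $E=\|\Lambda^sU\|^2+\frac12I$. By \eqref{nonlin}--\eqref{cross} and
$XY\le X^2+\frac14Y^2$,
$$E'+X^2+\tfrac18Y^2\le C\varepsilon(X^2+Y^2).$$
This gives \eqref{lyap} when $C\delta\le\frac1{16}$.
\end{proof}

We now define
$$\kappa=\frac1{20(2s+3)},\qquad R(t)=(1+2\beta\kappa t)^{\frac1{2\beta}},\qquad
\mu(t)=R(t)\,\|\Pi_{1/R(t)}U(t)\|.$$
Thus $R\ge1$, $R'=\kappa R^{1-2\beta}$, and $R$ is comparable to $(1+t)^{\frac1{2\beta}}$.

\begin{prop}\label{prop2}
For $t\ge0$ and $0\le\sigma\le s$,
\begin{align}\label{key}
R(t)^{2+2\sigma}\|\Lambda^\sigma U(t)\|^2
\le\mu(t)^2+\frac C{R(t)}\Big(\varepsilon^2+\int_0^t\mu^2R'\,dt'\Big).
\end{align}
\end{prop}
\begin{proof}
On $|\xi|\ge1/R$ we have $p\ge R^{-\beta}$. Hence
$Z^2\ge R^{-2\beta}\big(\frac45E-R^{-2s-2}\mu^2\big)$, and \eqref{lyap} yields
$$(R^{2s+3}E)'=R^{2s+3}\big(E'+\tfrac1{20}R^{-2\beta}E\big)
\le\tfrac1{16}R^{1-2\beta}\mu^2=\tfrac1{16\kappa}\mu^2R'.$$
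After integration, $R^{2s+2}\|\Lambda^sU\|^2$ is bounded by the last term of \eqref{key}.
Splitting at $|\xi|=1/R$ also gives
$R^{2+2\sigma}\|\Lambda^\sigma U\|^2\le\mu^2+R^{2s+2}\|\Lambda^sU\|^2$.
\end{proof}

\begin{prop}\label{prop3}
If $\lim_{\xi\to0}|\hat U(T,\xi)|>J(T,\infty)$ for some $T\ge0$, then \eqref{lower} holds.
\end{prop}
\begin{proof}
Choose $\gamma,\eta>0$ such that
$e^{-\eta^{2\beta}}|\hat U(T,\xi)|-J(T,\infty)\ge\gamma$ for $|\xi|\le\eta$. For $t\ge T$,
Lemma \ref{lem2} gives $|\hat U(t,\xi)|\ge\gamma$ on the ball
$|\xi|\le\eta(1+t)^{-\frac1{2\beta}}$. Integrating $|\xi|^{2\sigma}|\hat U|^2$ over this
ball proves \eqref{lower} for $t\ge T$. On $[0,T]\times[0,s]$ the function
$\|\Lambda^\sigma U(t)\|$ is continuous. It is also positive, because $U(t)=0$ would force
$U(T)=0$ by uniqueness.
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{th2}]
Fix $T>0$ and put $M=\varepsilon+\sup_{[0,T]}\mu$. By \eqref{global} we have
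$\mu\le C\varepsilon R$, so $M$ is finite. Insert first $\mu\le C\varepsilon R$ and then
$\mu\le M$ into \eqref{key}. This gives
\begin{align}\label{two}
\|\Lambda^\sigma U(t)\|\le C\min\{\varepsilon R^{-\sigma},\,MR^{-1-\sigma}\},
\qquad0\le t\le T.
\end{align}
Take $\sigma=0$ and $\sigma=1$. Since $R\ge(\kappa t)^{1/2}$,
\begin{align}\label{J}
J(0,T)\le C\int_0^{(M/\varepsilon)^2}\varepsilon^2t^{-1/2}\,dt
+C\int_{(M/\varepsilon)^2}^\infty M^2t^{-3/2}\,dt=4C\varepsilon M.
\end{align}
On the other hand, Lemma \ref{lem2} gives
$\mu(t)\le\|U_0\|_{\dot B^{-1}_{2,\infty}}+J(0,t)$. Therefore
$$M\le A+C\varepsilon M,$$
and $M\le2A$ when $C\delta\le\frac12$. As $T$ is arbitrary, \eqref{two} proves
\eqref{upper}.

By \eqref{J} we also have $J(0,\infty)\le C_*\varepsilon A$ for a suitable $C_*$. If
$c_0>C_*\varepsilon A$, Proposition \ref{prop3} with $T=0$ gives \eqref{lower}.
\end{proof}

\section{The exact condition for the lower bound}
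\begin{proof}[\bf The proof of Theorem \ref{th3}]
Since $J(0,\infty)<\infty$, the integral defining $m_\infty$ converges absolutely. Put
$$m(T)=\int\tau_0\,dx-\int_0^T\!\!\int Q\,dx\,dt.$$
Then $m(T)\to m_\infty$ and $J(T,\infty)\to0$ as $T\to\infty$.

We next let $\xi\to0$ in Duhamel's formula on $[0,T]$. Continuity and $\xi\cdot\hat u_0=0$
force $\hat u_0(0)=0$. The terms $u\cdot\nabla u$ and $u\cdot\nabla\tau$ are integrable
with mean zero, so $\hat N(t,\xi)\to(0,-\int Q\,dx)$ boundedly. The generator of $S$ is
$O(|\xi|)$, so $S(t,\xi)$ tends to the identity uniformly on $[0,T]$. Hence
\begin{align}\label{mass}
\lim_{\xi\to0}\hat U(T,\xi)=(0,m(T)).
\end{align}

(i) If $m_\infty\ne0$, then $|m(T)|>J(T,\infty)$ for large $T$, and Proposition
\ref{prop3} applies.

(ii) Lemma \ref{lem2} and \eqref{mass} give
$\limsup_{t\to\infty}\mu(t)\le|m(T)|+J(T,\infty)$ for every $T$. If $m_\infty=0$, then
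$\mu(t)\to0$. So the right side of \eqref{key} tends to zero.

(iii) We use the classical energy law of the Oldroyd-B model (see e.g.\ \cite{CK}). The
velocity equation gives $\frac d{dt}\|u\|^2=-2\langle\tau,D(u)\rangle$, while
$\int\tr Q\,dx=2b\langle\tau,D(u)\rangle$. Since $\|u(t)\|\to0$,
\begin{align}\label{trace}
\tr m_\infty=\int\tr\tau_0\,dx-b\|u_0\|^2.
\end{align}
Let $g=\pi^{-1}e^{-|x|^2}$, and for small $a>0$ take
$$u_0=a\,(-\partial_2g,\partial_1g),\qquad\tau_0=\tfrac b2\|u_0\|^2\,g\,\mathrm{Id}.$$
Then $\|U_0\|_{H^s}=O(a)$, and $c_0>0$ because $b\ne0$. By \eqref{trace},
$\tr m_\infty=0$. For every rotation $\mathcal O$, the system and the data are invariant
under
$$(u,\tau)(x)\mapsto\big(\mathcal O^Tu(\mathcal Ox),\,
\mathcal O^T\tau(\mathcal Ox)\mathcal O\big).$$
By uniqueness so is the solution, and hence $\mathcal O^Tm_\infty\mathcal O=m_\infty$. A
symmetric matrix with this property is a multiple of the identity. Its trace is zero, so
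$m_\infty=0$.
\end{proof}

\begin{rema}
By \eqref{trace} and (i), the lower bound also holds whenever
$\int\tr\tau_0\,dx\ne b\|u_0\|^2$, with no smallness relative to $c_0$. Parts (i) and (ii)
hold for all $b\in[-1,1]$, but the example needs $b\ne0$. We do not decide whether $c_0>0$
and $m_\infty=0$ can occur together when $b=0$.
\end{rema}

\phantomsection
\addcontentsline{toc}{section}{\refname}
\begin{thebibliography}{99}
\small
\bibitem{BZ} K. Beauchard and E. Zuazua. Large time asymptotics for partially dissipative
hyperbolic systems. \emph{Arch. Ration. Mech. Anal.}, 199:177--227, 2011.

\bibitem{CFLW} Z. Chen, M. Fei, L. Liu and J. Wu. Sharp decay characterization for the
incompressible Oldroyd-B model in critical $L^p$ spaces. arXiv:2605.13598.

\bibitem{CK} P. Constantin and M. Kliegl. Note on global regularity for two-dimensional
Oldroyd-B fluids with diffusive stress. \emph{Arch. Ration. Mech. Anal.}, 206:725--740,
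2012.

\bibitem{CWZZ} P. Constantin, J. Wu, J. Zhao and Y. Zhu. High Reynolds number and high
Weissenberg number Oldroyd-B model with dissipation. \emph{J. Evol. Equ.}, 21:2787--2806,
2021.

\bibitem{DLY} W. Deng, Z. Luo and Z. Yin. Global existence and optimal decay rate of weak
solutions to some inviscid Oldroyd-B models. arXiv:2307.10566.

\bibitem{ER} T. M. Elgindi and F. Rousset. Global regularity for some Oldroyd-B type
models. \emph{Comm. Pure Appl. Math.}, 68:2005--2021, 2015.

\bibitem{Crit} \emph{Global existence and optimal decay of solutions to the incompressible
Oldroyd-B model with only stress tensor dissipation and without damping mechanism}.
arXiv:2305.00839.

\bibitem{GW} Y. Guo and Y. Wang. Decay of dissipative equations and negative Sobolev
spaces. \emph{Comm. Partial Differential Equations}, 37:2165--2208, 2012.

\bibitem{LL} C. Liang and Z. Luo. Global existence and sharp decay rates of weak solutions
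for the 2D inviscid Oldroyd-B model with fractional stress tensor diffusion.
arXiv:2611.14228.

\bibitem{LiLY} C. Liang, Z. Luo and Z. Yin. Uniform vanishing damping limit for the 2D
inviscid Oldroyd-B model with fractional stress tensor diffusion. arXiv:2512.16436.

\bibitem{LLY} Z. Luo, W. Luo and Z. Yin. Optimal decay rate for the generalized Oldroyd-B
model with only stress tensor diffusion in $\mathbb R^2$. arXiv:2211.11199.

\bibitem{Oldroyd} J. G. Oldroyd. Non-Newtonian effects in steady motion of some idealized
elastico-viscous liquids. \emph{Proc. Roy. Soc. London Ser. A}, 245:278--297, 1958.

\bibitem{Schonbek} M. E. Schonbek. $L^2$ decay for weak solutions of the Navier--Stokes
equations. \emph{Arch. Rational Mech. Anal.}, 88:209--222, 1985.

\bibitem{SK} Y. Shizuta and S. Kawashima. Systems of equations of hyperbolic-parabolic type
with applications to the discrete Boltzmann equation. \emph{Hokkaido Math. J.},
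14:249--275, 1985.

\bibitem{WWXZ} P. Wang, J. Wu, X. Xu and Y. Zhong. Sharp decay estimates for Oldroyd-B
model with only fractional stress tensor diffusion. \emph{J. Funct. Anal.}, 282:109332,
2022.

\bibitem{Wiegner} M. Wiegner. Decay results for weak solutions of the Navier--Stokes
equations on $\mathbb R^n$. \emph{J. London Math. Soc. (2)}, 35:303--313, 1987.

\bibitem{XX} Z. Xin and J. Xu. Optimal decay for the compressible Navier--Stokes equations
without additional smallness assumptions. \emph{J. Differential Equations}, 274:543--575,
2021.
\end{thebibliography}
\end{document}
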